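\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\hU}{\hat{\boldsymbol{U}}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
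\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Hxy}{\calH_{\rm 2D}}
\newcommand{\Hx}{\calH_{\rm 1D}}
\newcommand{\hatH}{\hat{\calH}}
\newcommand{\Oe}{\Omega_{\rm e}}
\newcommand{\Om}{\Omega_{\rm m}}
\newcommand{\kc}{k_{\rm c}}
\newcommand{\lE}{\lambda_{\rm E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Maxwell's equations at the interface of a metamaterial:\\ the generalized Fourier transform from an energy balance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
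We give a short proof of the theorem of Cassier, Hazard and Joly which diagonalizes the transverse electric Maxwell Hamiltonian for a plane interface between the vacuum and a Drude material. The spectral density is obtained from the energy of two exponential tails, whose amplitudes are given by Green's formula. This single computation covers all the regimes of propagation and requires no Green function. We recover the same generalized eigenfunctions, with the same normalization, for all values of the parameters.
\end{abstract}

\section{Introduction}
A metamaterial can have a negative permittivity and a negative permeability over a whole band of frequencies. Its interface with an ordinary dielectric then produces negative refraction \cite{Ves,Pen} and guides surface plasmons. Such materials are dispersive, so that the time-harmonic equations depend nonlinearly on the frequency. To describe a transient wave, one needs to know that the time-harmonic modes form a complete family, and how to normalize them.

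Cassier, Hazard and Joly \cite{CHJ1} solved this problem for transverse electric waves when the vacuum and a non-dissipative Drude material occupy two complementary half-spaces. They built an explicit \emph{generalized Fourier transform} which diagonalizes the Hamiltonian. Their limiting absorption and limiting amplitude principles \cite{CHJ2} rest on this theorem, which is also surveyed in \cite{CJ}. For more general dispersive media, the spectrum of the time-harmonic pencil is studied in \cite{DPSW}, with the different aim of locating it.

The proof in \cite{CHJ1}, the only one we know of, follows the method developed for stratified media \cite{Wil,Wed}. The resolvent is factorized through the Green function of a Sturm--Liouville equation. The plane of wavenumbers and frequencies is divided into spectral zones, the boundary values of two square roots are determined in each zone, and the imaginary part of the Green function is diagonalized in four separate cases. Its poles, and its singularities at the points where the zones meet, are then examined. Can the expansion be reached without this analysis?

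We show that it can. For a compactly supported source and a small absorption $\eta$, the field consists of two exponential tails and a remainder which stays bounded as $\eta\searrow0$. The spectral density is the limit of $\eta/\pi$ times the energy of the field, so only the tails contribute. They have disjoint supports, hence the density comes out as a sum of two squares and there is nothing left to diagonalize (Proposition~\ref{p.balance}). The regimes need not be distinguished, because a non-propagative tail automatically receives the weight zero. The finitely many frequencies at which the limit cannot be taken contribute only through eigenvectors, which we find by solving a quadratic equation.

The ideas behind this argument are classical. The relation between the energy of a decaying solution and its boundary data goes back to Weyl \cite{Wey}. Reading a spectral representation from the behavior of the resolvent at infinity is the method of J\"ager \cite{Jag}, Ikebe \cite{Ike} and Sait\=o \cite{Sai} for Schr\"odinger operators. Our contribution is to use them in place of the central part of \cite{CHJ1} (\S\S3.2--3.4.1 there). The reduction to one dimension, the description of three infinite-dimensional eigenspaces and the final functional-analytic steps follow \cite{CHJ1}; see also \cite{HL} for the latter. We prove these too, and no result of \cite{CHJ1} is assumed.

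The text has three further sections. The model and the two general facts that we use are stated in \S\ref{s.model}. In \S\ref{s.reduced}, we fix the wavenumber along the interface, establish the energy balance and diagonalize the reduced Hamiltonian. Integration over the wavenumber in \S\ref{s.full} gives the main result, Theorem~\ref{t.main}, and its explicit form, Proposition~\ref{p.explicit}.

\section{Model and method}\label{s.model}

\subsection{The transmission problem}
The vacuum fills $\bbR^2_-:=\{(x,y)\mid x<0\}$ and the Drude material fills $\bbR^2_+:=\{(x,y)\mid x>0\}$. The constants $\eps_0,\mu_0,\Oe,\Om$ are positive and otherwise arbitrary. A state $\bU=(E,\bH,J,\bK)$ is made of the electric field, the magnetic field $\bH=(H_x,H_y)$ and the induced electric and magnetic currents. It belongs to
\[
\Hxy:=L^2(\bbR^2)\times L^2(\bbR^2)^2\times L^2(\bbR^2_+)\times L^2(\bbR^2_+)^2,
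\]
whose norm is given by the energy
\begin{equation}\label{e.norm}
\|\bU\|^2:=\int\big(\eps_0|E|^2+\mu_0|\bH|^2\big)+\int_{x>0}\Big(\frac{|J|^2}{\eps_0\Oe^2}+\frac{|\bK|^2}{\mu_0\Om^2}\Big).
\end{equation}
We write $\langle\bU,\bV\rangle$ for the associated sesquilinear integral, linear in $\bU$, whenever it converges absolutely. The currents are extended by zero to $x<0$. Without source, Maxwell's equations read $\rmd\bU/\rmd t+\rmi\bbA\bU=0$, with the Hamiltonian
\begin{equation}\label{e.A}
\bbA\bU:=\rmi\,\Big(\frac{\curl\bH-J}{\eps_0},\ -\frac{\bcurl E+\bK}{\mu_0},\ \eps_0\Oe^2\,E|_{x>0},\ \mu_0\Om^2\,\bH|_{x>0}\Big).
\end{equation}
Here $\bcurl E:=(\partial_yE,-\partial_xE)$ and $\curl\bH:=\partial_xH_y-\partial_yH_x$. The domain $\rmD(\bbA)$ consists of the states with $E\in H^1(\bbR^2)$ and $\curl\bH\in L^2(\bbR^2)$.

At a complex frequency $\zeta\ne0$, the permittivity $\eps_\zeta(x)$ and the permeability $\mu_\zeta(x)$ take, for $\pm x>0$, the values
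\[
\eps^-_\zeta:=\eps_0,\qquad \mu^-_\zeta:=\mu_0,\qquad
\eps^+_\zeta:=\eps_0\Big(1-\frac{\Oe^2}{\zeta^2}\Big),\qquad
\mu^+_\zeta:=\mu_0\Big(1-\frac{\Om^2}{\zeta^2}\Big).
\]
The poles and zeros of $\mu^+_\zeta$ form the set $\calS:=\{-\Om,0,\Om\}$.

\subsection{Method of analysis: spectral measure and energy}
Besides the spectral theorem, we rely on two standard facts. The first is Stone's formula. If $A$ is self-adjoint with spectral measure $\bbE$, then for every vector $u$ and every continuous compactly supported $\phi$,
\begin{equation}\label{e.stone}
\int_\bbR\phi(\lambda)\,\rmd\|\bbE(\lambda)u\|^2=\lim_{\eta\searrow0}\int_\bbR\phi(\lambda)\,\frac\eta\pi\,\big\|(A-\lambda+\rmi\eta)^{-1}u\big\|^2\,\rmd\lambda.
\end{equation}
Indeed, the function integrated against $\phi$ on the right is the Poisson integral of the measure on the left.

The second is \cite[Theorem XIII.85]{RS}. Let $(A_k)_{k\in\bbR}$ be self-adjoint operators in a separable Hilbert space, with $k\mapsto(A_k+\rmi)^{-1}$ measurable. Then $A:=\int^\oplus A_k\,\rmd k$ is self-adjoint on its maximal domain, and $\phi(A)=\int^\oplus\phi(A_k)\,\rmd k$ for every bounded Borel function $\phi$.

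\section{Spectral analysis of the reduced Hamiltonian}\label{s.reduced}

\subsection{The reduced Hamiltonian}
Let $\calF u(x,k):=(2\pi)^{-1/2}\int u(x,y)\,\rme^{-\rmi ky}\,\rmd y$, and let $\Hx$ be the analogue of $\Hxy$ for functions of $x$ alone. Replacing $\partial_y$ by $\rmi k$ defines $\curl_k$, $\bcurl_k$, $\nabla_k$ and $\dive_k$, and turns \eqref{e.A} into a differential expression $\calA_k$. Let $\bbA_k$ be its realization in $\Hx$ on the domain $\{E,H_y\in H^1(\bbR)\}$. It is self-adjoint, as a bounded symmetric perturbation of the self-adjoint operator $(E,H_y)\mapsto\rmi(\eps_0^{-1}H_y',\mu_0^{-1}E')$, and this perturbation is affine in $k$. By Plancherel's theorem,
\begin{equation}\label{e.direct}
\calF\bbA\calF^*=\int_\bbR^\oplus\bbA_k\,\rmd k,
\end{equation}
including the domains. In particular, $\bbA$ is self-adjoint. For the rest of \S\ref{s.reduced}, we fix $k\neq0$ and often omit it from the notation. We denote by $\bbE_k$ the spectral measure of $\bbA_k$ and put $\bbP_k:=\bbE_k(\bbR\setminus\calS)$.

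Set $h:=-\rmi H_y$. We consider locally square integrable fields whose components $E$ and $h$ are locally $H^1$. The terms of order zero in $\calA_k$ are symmetric at each point, so an integration by parts on a bounded interval gives \emph{Green's formula}
\begin{equation}\label{e.green}
\langle\calA_k\bU,\bV\rangle_{(a,b)}-\langle\bU,\calA_k\bV\rangle_{(a,b)}=[\bU,\bV](b)-[\bU,\bV](a),
\qquad [\bU,\bV]:=E_{\bU}\overline{h_{\bV}}-h_{\bU}\overline{E_{\bV}}.
\end{equation}
For $\zeta\ne0$, the equation $(\calA_k-\zeta)\bU=0$ is equivalent to
\begin{equation}\label{e.elim}
\begin{gathered}
\bcurl_kE=\rmi\zeta\mu_\zeta\bH,\qquad \curl_k\bH=-\rmi\zeta\eps_\zeta E,\\
J=\rmi\eps_0\Oe^2\,\zeta^{-1}E,\qquad \bK=\rmi\mu_0\Om^2\,\zeta^{-1}\bH\qquad\text{for }x>0.
\end{gathered}
\end{equation}
If $\zeta\notin\calS$, the first line becomes
\begin{equation}\label{e.ode}
H_x=\frac{k}{\zeta\mu_\zeta}\,E,\qquad E'=\zeta\mu_\zeta\,h,\qquad h'=\frac{\Theta_\zeta}{\zeta\mu_\zeta}\,E,
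\qquad\text{where }\Theta_\zeta:=k^2-\zeta^2\eps_\zeta\mu_\zeta.
\end{equation}
Thus a solution is determined by the value of $(E,h)$ at one point, and $E''=\Theta^\pm_\zeta E$ on $\bbR_\pm$, where $\Theta_\zeta^\pm$ is the value of $\Theta_\zeta$ on this half-line. For the equation $(\calA_k-\zeta)\bU=\bG$, the same elimination adds to each right-hand side a linear combination of the components of $\bG(x)$. Its coefficients are constant on each half-line and continuous in $\zeta\notin\calS$.

We first dispose of the three excluded frequencies.

\begin{proposition}\label{p.S}
Let $\lambda\in\calS$, and let $\calO:=\bbR_-$ if $\lambda=0$ and $\calO:=\bbR_+$ otherwise. Then
\[
\Ker(\bbA_k-\lambda)=\big\{(0,\nabla_k\phi,0,\rmi\mu_0\lambda\nabla_k\phi)\mid\phi\in H^1_0(\calO)\big\},
\]
where $\phi$ is extended by zero. The range of $\bbP_k$ consists of the states such that $\dive_k\bH=0$ in $\bbR_\pm$ and $\dive_k\bK=0$ in $\bbR_+$.
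\end{proposition}

\begin{proof}
Let $\bbA_k\bU=\lambda\bU$. If $\lambda=0$, the last two components of \eqref{e.A} show that $E$ and $\bH$ vanish on $\bbR_+$. The first two then give $J=0$, $\bK=0$, and $kE=0$ on $\bbR_-$. If $\lambda=\pm\Om$, then $\mu_\lambda^+=0$ and \eqref{e.elim} gives $kE=0$ on $\bbR_+$. On $\bbR_-$, the function $E$ is an $L^2$ solution of $E''=\Theta_\lambda^-E$ with $E(0)=0$, so it vanishes, and $\bH$ vanishes there with it.

In both cases $E=J=0$, $\bK=\rmi\mu_0\lambda\bH$, and $\bH=0$ outside $\calO$. For such a state the eigenvalue equation reduces to $\curl_k\bH=0$ on $\bbR$. This means that $\bH=\nabla_k\phi$ with $\phi=H_y/(\rmi k)\in H^1_0(\calO)$. Finally, a state is orthogonal to this kernel if and only if $\dive_k(\mu_0\bH-\rmi\lambda\Om^{-2}\bK)=0$ in $\calO$. Imposing this for the three values of $\lambda$ gives the range of $\bbP_k$.
\end{proof}

\subsection{Decaying solutions}
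Let $\zeta\notin\bbR$. The numbers $\zeta\eps^\pm_\zeta$ and $\zeta\mu^\pm_\zeta$ lie in the same open half-plane as $\zeta$, so their product is not in $[0,\infty)$. Hence $\Theta^\pm_\zeta\notin(-\infty,0]$, and $\Theta^\pm_\zeta$ has a square root $\theta^\pm_\zeta$ with positive real part. We introduce the Weyl functions
\[
m^\pm_\zeta:=-\frac{\theta^\pm_\zeta}{\zeta\mu^\pm_\zeta},\qquad m_\zeta:=m^+_\zeta+m^-_\zeta,
\]
which satisfy $m^\pm_{\bar\zeta}=\overline{m^\pm_\zeta}$. Let $\bPsi^\pm_\zeta$ be the solution of $(\calA_k-\zeta)\bPsi=0$ on the whole line such that
\begin{equation}\label{e.Psi}
(E,h)(0)=(1,\pm m_\zeta^\pm).
\end{equation}
By \eqref{e.ode}, its electric field equals $\rme^{-\theta_\zeta^\pm|x|}$ on $\bbR_\pm$, and its multiples are the only solutions which are square integrable on $\bbR_\pm$.

\begin{lemma}\label{l.weyl}
For $\zeta\notin\bbR$, we have
\begin{equation}\label{e.weyl}
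\Imag m^\pm_\zeta=\Imag\zeta\ \|\bPsi^\pm_\zeta\|^2_{\bbR_\pm}.
\end{equation}
The functions $\theta^\pm_\zeta$, $m^\pm_\zeta$ and $\bPsi^\pm_\zeta$ (the last one locally uniformly in $x$) extend continuously from $\{\Imag\zeta>0\}$ to $\{\Imag\zeta\ge0\}\setminus\calS$. At a real point $\lambda\notin\calS$,
\begin{equation}\label{e.bv}
\theta^\pm_\lambda\ge0\ \text{ and }\ m^\pm_\lambda\in\bbR\quad\text{if }\Theta^\pm_\lambda\ge0,
\qquad\quad
m^\pm_\lambda=\rmi\,\frac{|\Theta^\pm_\lambda|^{1/2}}{|\lambda\mu^\pm_\lambda|}\quad\text{if }\Theta^\pm_\lambda<0.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{e.weyl} is \eqref{e.green} on $\bbR_\pm$ with $\bU=\bV=\bPsi^\pm_\zeta$. If $\Theta^\pm_\lambda\ne0$, then $\Theta^\pm_\zeta$ has two holomorphic square roots in a small disk around $\lambda$, and $\theta^\pm_\zeta$ is one of them on the upper half-disk. If $\Theta^\pm_\lambda=0$, then $\theta^\pm_\zeta\to0$ as $\zeta\to\lambda$. This extends $\theta^\pm_\zeta$ and $m^\pm_\zeta$, and therefore the solution of the Cauchy problem \eqref{e.ode}, \eqref{e.Psi}. The limits satisfy $\Real\theta^\pm_\lambda\ge0$ and, by \eqref{e.weyl}, $\Imag m^\pm_\lambda\ge0$. These two inequalities fix the signs in \eqref{e.bv}.
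\end{proof}

\subsection{Plasmonic waves}
Put $\Delta:=\eps_0\mu_0(\Om^2-\Oe^2)$ and
\[
\kc^2:=\frac{\eps_0\mu_0\,\Oe^2\,\Om^2}{\Oe^2+\Om^2}\quad(\kc>0),\qquad
r_k:=\frac{\Delta+\sqrt{\Delta^2+4k^4}}{2k^2},\qquad
\lE(k):=\frac{\Om}{\sqrt{1+r_k}}.
\]

\begin{lemma}\label{l.plasmon}
The function $m_\lambda$ has finitely many zeros in $\bbR\setminus\calS$. The operator $\bbA_k$ has no eigenvalue outside $\calS$ if $|k|\le\kc$. If $|k|>\kc$, its eigenvalues outside $\calS$ are $\lambda=\pm\lE(k)$. They are simple zeros of $m_\lambda$, their eigenspaces are spanned by $\bPsi^+_\lambda=\bPsi^-_\lambda$, and
\begin{equation}\label{e.plasmon}
\|\bPsi^+_\lambda\|^2=\frac{\Om^2\sqrt{\Delta^2+4k^4}}{\lambda^4\,|\mu^+_\lambda|\,\theta^+_\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We use the variable $r:=-\mu^+_\zeta/\mu_0=\Om^2/\zeta^2-1$. Since $\zeta\mu^+_\zeta m_\zeta=r\theta^-_\zeta-\theta^+_\zeta$, and since
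\[
r^2\Theta^-_\zeta=r^2k^2-\eps_0\mu_0\,r\,(\Om^2-\zeta^2),\qquad
\Theta^+_\zeta=k^2+\eps_0\mu_0\,r\,(\zeta^2-\Oe^2),
\]
we have
\begin{equation}\label{e.quad}
(r\theta^-_\zeta+\theta^+_\zeta)\,\zeta\mu^+_\zeta\,m_\zeta=r^2\Theta^-_\zeta-\Theta^+_\zeta=k^2r^2-\Delta\,r-k^2.
\end{equation}
The right-hand side has two roots, which proves the first claim. Its only positive root is $r_k$.

Let $\lambda\in\bbR\setminus\calS$. A nonzero solution of \eqref{e.ode} cannot vanish on a half-line. It is therefore in $\Hx$ if and only if $\Theta_\lambda^+>0$, $\Theta_\lambda^->0$ and it is a multiple of both $\bPsi_\lambda^+$ and $\bPsi_\lambda^-$. By \eqref{e.Psi}, the last condition requires $m_\lambda=0$, that is, $\theta_\lambda^+=r\theta_\lambda^-$, and then $\bPsi_\lambda^+=\bPsi_\lambda^-$. By \eqref{e.quad}, $\lambda$ is thus an eigenvalue exactly when $r=r_k$ and $\Theta^-_\lambda>0$, in other words when
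\[
|\lambda|=\lE(k)\qquad\text{and}\qquad k^2(1+r_k)>\eps_0\mu_0\Om^2.
\]
The quantity $k^2(1+r_k)=k^2+\frac12(\Delta+\sqrt{\Delta^2+4k^4})$ is strictly increasing in $|k|$. It equals $\eps_0\mu_0\Om^2$ at $\kc$, where $r_k=\Om^2/\Oe^2$. So the inequality means $|k|>\kc$.

Near such an eigenvalue, $m_\zeta$ is holomorphic and real for real $\zeta$, and the decay rates $\Real\theta^\pm_\zeta$ stay away from zero. Adding the two identities \eqref{e.weyl} and letting $\zeta\to\lambda$ gives $\|\bPsi_\lambda^+\|^2=m'_\lambda$. Differentiating \eqref{e.quad} at $\lambda$ gives
$2\theta^+_\lambda\lambda\mu^+_\lambda\,m'_\lambda=-2\Om^2\lambda^{-3}\sqrt{\Delta^2+4k^4}$, whence \eqref{e.plasmon}.
\end{proof}

\subsection{The energy balance}
We come to the main step. Note that $\Imag m_\zeta>0$ when $\Imag\zeta>0$, by \eqref{e.weyl}.

\begin{proposition}\label{p.balance}
Let $\bG\in\Hx$ have compact support. For $\zeta=\lambda+\rmi\eta$ with $\eta>0$,
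\begin{equation}\label{e.balance}
\sqrt\eta\ \big\|(\bbA_k-\bar\zeta)^{-1}\bG\big\|
=\bigg(\sum_\pm\frac{\Imag m^\mp_\zeta}{|m_\zeta|^2}\,\big|\langle\bG,\bPsi^\pm_\zeta\rangle\big|^2\bigg)^{1/2}+O(\sqrt\eta),
\end{equation}
uniformly when $\zeta$ stays bounded and at a positive distance from $\calS$.
\end{proposition}

\begin{proof}
Let $\bG$ vanish for $|x|\ge L$ and put $\bU:=(\bbA_k-\bar\zeta)^{-1}\bG$. On each half-line $\bbR_\pm$ separately, let $\bZ$ solve $(\calA_k-\bar\zeta)\bZ=\bG$ with $(E,h)(\pm L)=(0,0)$. Then $\bZ=0$ for $|x|\ge L$. On $[-L,L]$, it is obtained from a linear Cauchy problem with uniformly bounded coefficients, so $\|\bZ\|=O(1)$.

On $\bbR_\pm$, the difference $\bU-\bZ$ is a square integrable solution of the homogeneous equation, hence equals $a_\pm\bPsi^\pm_{\bar\zeta}$ for some $a_\pm\in\bbC$. By \eqref{e.weyl},
\begin{equation}\label{e.tails}
\eta\,\|\bU-\bZ\|^2=|a_+|^2\Imag m^+_\zeta+|a_-|^2\Imag m^-_\zeta.
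\end{equation}
To find $a_\pm$, observe that by \eqref{e.green} the bracket of a solution at $\bar\zeta$ with a solution at $\zeta$ does not depend on $x$. Evaluating at $x=0$, we get
\[
[\bPsi^\pm_{\bar\zeta},\bPsi^\pm_\zeta]=0,\qquad[\bPsi^\pm_{\bar\zeta},\bPsi^\mp_\zeta]=\mp\,\overline{m_\zeta}.
\]
Green's formula for $\bU$ and $\bPsi^\mp_\zeta$ on $(-L,L)$ now yields
\[
\langle\bG,\bPsi^\mp_\zeta\rangle=a_+[\bPsi^+_{\bar\zeta},\bPsi^\mp_\zeta]-a_-[\bPsi^-_{\bar\zeta},\bPsi^\mp_\zeta]=-\overline{m_\zeta}\,a_\pm.
\]
Substituting into \eqref{e.tails} and using $\big|\,\|\bU\|-\|\bU-\bZ\|\,\big|\le\|\bZ\|$ proves \eqref{e.balance}.
\end{proof}

\subsection{Generalized Fourier transform for the reduced Hamiltonian}
Formula \eqref{e.balance} dictates the choice of the generalized eigenfunctions and their normalization. We define the sets
\[
\Lambda_{\pm1}:=\{(k,\lambda)\in\bbR^2\mid k\ne0,\ \lambda\notin\calS,\ \Theta^\mp_\lambda<0\},\qquad
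\Lambda_0:=\{(k,\lambda)\in\bbR^2\mid|k|>\kc,\ |\lambda|=\lE(k)\},
\]
and the fields
\begin{equation}\label{e.W}
\bW_{k,\lambda,\pm1}:=\Big(\frac{\Imag m^\mp_\lambda}{\pi|m_\lambda|^2}\Big)^{1/2}\bPsi^\pm_\lambda\quad\text{on }\Lambda_{\pm1},
\qquad\quad
\bW_{k,\lambda,0}:=\frac{\bPsi^+_\lambda}{\|\bPsi^+_\lambda\|}\quad\text{on }\Lambda_0.
\end{equation}
By \eqref{e.bv}, we have $\Imag m_\lambda\ge\Imag m^\mp_\lambda>0$ on $\Lambda_{\pm1}$, so $m_\lambda\neq0$ there. With $\Lambda_j(k):=\{\lambda\mid(k,\lambda)\in\Lambda_j\}$, the spectral space is
\[
\hatH_k:=L^2(\Lambda_{-1}(k))\oplus L^2(\Lambda_{+1}(k))\oplus\ell^2(\Lambda_0(k)).
\]
For compactly supported $\bG\in\Hx$, we set
\[
\bbF_k\bG(\lambda,j):=\langle\bG,\bW_{k,\lambda,j}\rangle,\qquad\lambda\in\Lambda_j(k),\quad j\in\{-1,0,+1\}.
\]

\begin{remark}
These are exactly the objects of {\rm\cite{CHJ1}}. In the notation of that paper, the electric field of $\bPsi^\pm_\lambda$ is $\psi_{k,\lambda,\pm1}$ and the Wronskian is $\mathcal W_{k,\lambda}=-\lambda m_\lambda$. By \eqref{e.bv} and \eqref{e.plasmon}, the electric fields of \eqref{e.W} are therefore
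\[
w_{k,\lambda,\pm1}=\frac1{|\mathcal W_{k,\lambda}|}\Big|\frac{\lambda\,\theta^\mp_\lambda}{\pi\mu^\mp_\lambda}\Big|^{1/2}\psi_{k,\lambda,\pm1},
\qquad
w_{k,\lambda,0}(x)=\frac{\lambda^2\,|\mu^+_\lambda\theta^+_\lambda|^{1/2}}{\Om(\Delta^2+4k^4)^{1/4}}\,\rme^{-\theta^\pm_\lambda|x|}\quad(\pm x>0).
\]
Up to null sets, $\Lambda_{+1}\cap\Lambda_{-1}$ is the union of the zones $\Lambda_{\rm DD}$ and $\Lambda_{\rm DI}$ of {\rm\cite{CHJ1}}, while $\Lambda_{+1}\setminus\Lambda_{-1}=\Lambda_{\rm DE}$ and $\Lambda_{-1}\setminus\Lambda_{+1}=\Lambda_{\rm EI}$. Finally $\Lambda_0=\Lambda_{\rm EE}$.
\end{remark}

\begin{theorem}\label{t.reduced}
For $k\ne0$, the map $\bbF_k$ extends to a bounded operator from $\Hx$ to $\hatH_k$ such that
\begin{equation}\label{e.three}
\bbF_k^*\bbF_k=\bbP_k,\qquad\bbF_k\bbF_k^*={\rm Id},\qquad\bbF_k\,\bbE_k(B)=\one_B(\lambda)\,\bbF_k\quad\text{for all Borel sets }B\subset\bbR.
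\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Parseval's identity.} Let $\bG$ have compact support, and let $N$ be the finite set made of $\calS$ and the real zeros of $m_\lambda$. By Lemma~\ref{l.weyl}, the right-hand side of \eqref{e.balance} converges as $\eta\searrow0$, locally uniformly in $\lambda\in\bbR\setminus N$. Moreover, $\Imag m^\mp_\lambda=0$ outside $\Lambda_{\pm1}(k)$. Thus \eqref{e.stone} gives
\[
\rmd\|\bbE_k(\lambda)\bG\|^2=\sum_{j=\pm1}\one_{\Lambda_j(k)}(\lambda)\,|\bbF_k\bG(\lambda,j)|^2\,\rmd\lambda\qquad\text{on }\bbR\setminus N.
\]
For $\lambda\in N\setminus\calS$, the operator $\bbE_k(\{\lambda\})$ is the orthogonal projection on $\Ker(\bbA_k-\lambda)$. By Lemma~\ref{l.plasmon}, the mass of $\lambda$ is $|\bbF_k\bG(\lambda,0)|^2$ if $\lambda\in\Lambda_0(k)$ and is zero otherwise. Altogether,
\begin{equation}\label{e.parseval}
\|\one_B\,\bbF_k\bG\|=\|\bbE_k(B\setminus\calS)\,\bG\|\qquad\text{for all Borel sets }B.
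\end{equation}
The case $B=\bbR$ shows that $\bbF_k$ extends to $\Hx$ with $\bbF_k^*\bbF_k=\bbP_k$. By density, \eqref{e.parseval} holds for all $\bG\in\Hx$.

\emph{Step 2: intertwining.} Let $B^c:=\bbR\setminus B$. By \eqref{e.parseval}, both $\one_{B^c}\bbF_k\bbE_k(B)$ and $\one_B\bbF_k\bbE_k(B^c)$ vanish. Hence $\bbF_k\bbE_k(B)=\one_B\bbF_k\bbE_k(B)=\one_B\bbF_k$.

\emph{Step 3: surjectivity.} The partial isometry $\bbF_k$ has closed range. Let $g$ be orthogonal to this range. By Step 2, $g$ is orthogonal to $\one_B\bbF_k\bG$ for all $B$ and $\bG$. Take $\bG=(\one_{(a,b)},0,0,0)$ with $a<b$ rational, so that $\overline{\bbF_k\bG(\lambda,j)}=\eps_0\int_a^bw_{k,\lambda,j}$, where $w_{k,\lambda,j}$ is the electric field of $\bW_{k,\lambda,j}$. Choosing singletons for $B$ gives $g(\cdot,0)=0$, since $w_{k,\lambda,0}>0$. Arbitrary sets $B$ then show that, for almost every $\lambda$ and all these countably many intervals,
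\[
\int_a^b\sum_jg(\lambda,j)\,w_{k,\lambda,j}(x)\,\rmd x=0,
\]
where the sum is over those $j=\pm1$ for which $\lambda\in\Lambda_j(k)$. So the integrand vanishes identically. As $m_\lambda\ne0$, the electric fields of $\bPsi^+_\lambda$ and $\bPsi^-_\lambda$ are linearly independent by \eqref{e.ode} and \eqref{e.Psi}. Hence $g=0$, and $\bbF_k\bbF_k^*={\rm Id}$.
\end{proof}

\section{Spectral analysis of the full Hamiltonian}\label{s.full}

\subsection{Diagonalization of $\bbA$}
Let $\nu_{\pm1}$ be the measure $\rmd k\,\rmd\lambda$ on $\Lambda_{\pm1}$, and let $\nu_0$ be the measure $\rmd k$ on each branch of $\Lambda_0$. We put
\[
\hatH:=\int_\bbR^\oplus\hatH_k\,\rmd k=\bigoplus_{j=-1}^{1}L^2(\Lambda_j,\nu_j),\qquad
\bbF:=\Big(\int_\bbR^\oplus\bbF_k\,\rmd k\Big)\,\calF\ :\ \Hxy\to\hatH.
\]
This definition makes sense because $\|\bbF_k\|\le1$ and $k\mapsto\bbF_k\bG$ is measurable. For compactly supported $\bG$, measurability holds because $\bW_{k,\lambda,j}(x)$ is a Borel function of $(k,\lambda,x)$, and it extends to all $\bG$ by density. The following is the main theorem of \cite[\S4.1]{CHJ1}, together with the description of the range of $\bbP$.

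\begin{theorem}\label{t.main}
Let $\bbP:=\one_{\bbR\setminus\calS}(\bbA)$. Its range is
\[
\Hxy(\dive0):=\{\bU\in\Hxy\mid\dive\bH=0\text{ in }\bbR^2_\pm\text{ and }\dive\bK=0\text{ in }\bbR^2_+\}.
\]
We have $\bbF^*\bbF=\bbP$ and $\bbF\bbF^*={\rm Id}_{\hatH}$, so that $\bbF$ is unitary from $\Hxy(\dive0)$ onto $\hatH$. For every Borel function $f:\bbR\to\bbC$,
\begin{equation}\label{e.main}
f(\bbA)\,\bbP=\bbP f(\bbA)=\bbF^*f(\lambda)\,\bbF\qquad\text{on }\rmD(f(\bbA)).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{e.direct}, $\calF\,\one_B(\bbA)\,\calF^*=\int^\oplus\bbE_k(B)\,\rmd k$ for every Borel set $B$. Hence $\bbP\bU=\bU$ if and only if $\calF\bU(\cdot,k)$ is in the range of $\bbP_k$ for almost every $k$. As $\calF\dive=\dive_k\calF$, Proposition~\ref{p.S} identifies the range of $\bbP$. Integrating \eqref{e.three} over $k$ gives
\[
\bbF^*\bbF=\bbP,\qquad\bbF\bbF^*={\rm Id}_{\hatH},\qquad\bbF\,\one_B(\bbA)=\one_B(\lambda)\,\bbF.
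\]
So $\bbF$ is a unitary map from the range of $\bbP$ onto $\hatH$ which carries the spectral measure of $\bbA$ to that of the multiplication by $\lambda$. It therefore carries the restriction of $f(\bbA)$ to the multiplication by $f(\lambda)$, including the domains. Since $\bbF=\bbF\bbP$ and $\bbP$ commutes with $f(\bbA)$, this is \eqref{e.main}.
\end{proof}

The last argument, applied directly to \eqref{e.three}, shows that \eqref{e.main} also holds for $\bbA_k$, $\bbP_k$ and $\bbF_k$ when $k\ne0$.

\subsection{Explicit form of $\bbF$ and of its adjoint}
The generalized eigenfunctions of $\bbA$ are
\[
\bbW_{k,\lambda,j}(x,y):=(2\pi)^{-1/2}\,\rme^{\rmi ky}\,\bW_{k,\lambda,j}(x),\qquad(k,\lambda)\in\Lambda_j.
\]
For $s\in\bbR$, let $\calH_s$ be the space of fields with finite norm $\|\bU\|_s:=\|(1+x^2)^{s/2}(1+y^2)^{s/2}\bU\|$. The form $\langle\cdot,\cdot\rangle$ puts $\calH_s$ and $\calH_{-s}$ in duality. If $s>1/2$, the bounded fields are continuously embedded in $\calH_{-s}$.

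\begin{proposition}\label{p.explicit}
Let $s>1/2$. Each $\bbW_{k,\lambda,j}$ is bounded, and for all $\bU\in\calH_s$,
\begin{equation}\label{e.F}
\bbF\bU(k,\lambda,j)=\langle\bU,\bbW_{k,\lambda,j}\rangle.
\end{equation}
If $\hU\in\hatH$ vanishes outside a compact subset $Q$ of $\bbR\times(\bbR\setminus\calS)$, then
\begin{equation}\label{e.Fstar}
\bbF^*\hU=\sum_{j=-1}^1\int_{\Lambda_j}\hU(k,\lambda,j)\,\bbW_{k,\lambda,j}\,\rmd\nu_j,
\end{equation}
where the integrals are Bochner integrals in $\calH_{-s}$.
\end{proposition}

\begin{remark}
Such functions $\hU$ are dense in $\hatH$. In {\rm\cite[\S4.2]{CHJ1}}, their support must also avoid the four points where $|k|=\kc$ and $|\lambda|=\lE(\kc)$. This restriction is not needed here.
\end{remark}

\begin{proof}
Let $(k,\lambda)\in\Lambda_{\pm1}$ and write $m^\mp_\lambda=\rmi\sigma$ with $\sigma>0$. Consider the quantity $\sigma^2|E|^2+|h|^2$ for the field $\bPsi^\pm_\lambda$. It is constant on $\bbR_\mp$, where \eqref{e.ode} reads $E'=\lambda\mu_\lambda h$, $h'=-\lambda\mu_\lambda\sigma^2E$. It is non-increasing in $|x|$ on $\bbR_\pm$, because $\Real\theta^\pm_\lambda\ge0$. At $x=0$ it equals $\sigma^2+|m^\pm_\lambda|^2$, which is at most $|m_\lambda|^2$ since $\Imag m^\pm_\lambda\ge0$. Hence the components of $\bW_{k,\lambda,\pm1}$ satisfy
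\[
|E|^2\le\frac1{\pi\sigma},\qquad|h|^2\le\frac\sigma\pi.
\]
By \eqref{e.elim}, \eqref{e.ode} and \eqref{e.bv}, the field $\bW_{k,\lambda,\pm1}$ is bounded, and $\|\bbW_{k,\lambda,\pm1}\|_{-s}^2\le C\,|\Theta^\mp_\lambda|^{-1/2}$ on $Q\cap\Lambda_{\pm1}$. For fixed $\lambda$, we have $\Theta^\mp_\lambda=k^2-q$ with $q$ independent of $k$, and $\int_{k^2<q}(q-k^2)^{-1/2}\,\rmd k=\pi$ for every $q>0$. The field $\bW_{k,\lambda,0}$ is bounded as well, uniformly on $Q\cap\Lambda_0$ by \eqref{e.plasmon}. Consequently,
\begin{equation}\label{e.L2}
\int_{Q\cap\Lambda_j}\|\bbW_{k,\lambda,j}\|^2_{-s}\,\rmd\nu_j<\infty\qquad\text{for }j=-1,0,1.
\end{equation}

For compactly supported $\bU$, formula \eqref{e.F} follows from the definition of $\bbF$ and Fubini's theorem. Any $\bU\in\calH_s$ is the limit in $\calH_s$ of its truncations. Along this sequence, the left-hand side of \eqref{e.F} converges in $\hatH$ and the right-hand side converges pointwise, which proves \eqref{e.F}.

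By \eqref{e.L2} and the Cauchy--Schwarz inequality, the Bochner integrals in \eqref{e.Fstar} exist. By \eqref{e.F}, pairing their sum with any $\bV\in\calH_s$ gives $(\hU,\bbF\bV)_{\hatH}=\langle\bbF^*\hU,\bV\rangle$. This proves \eqref{e.Fstar}.
\end{proof}

\subsection{Spectrum of $\bbA$ and the evolution problem}
The description of the spectrum in \cite[\S4.3]{CHJ1} can now be read off.

\begin{corollary}
The spectrum of $\bbA$ is $\bbR$. Its set of eigenvalues is $\calS$ if $\Oe\ne\Om$, and $\calS\cup\{\pm\Om/\sqrt2\}$ if $\Oe=\Om$. All of them have infinite multiplicity.
\end{corollary}

\begin{proof}
For every nonempty open interval $I$, the set $\Lambda_{+1}\cap(\bbR\times I)$ has positive measure, so $\one_I(\bbA)\ne0$ by \eqref{e.main}. The points of $\calS$ are eigenvalues of infinite multiplicity by \eqref{e.direct} and Proposition~\ref{p.S}. For $a\notin\calS$, the transform $\bbF$ identifies $\Ker(\bbA-a)$ with $L^2(\{|k|>\kc\mid\lE(k)=|a|\})$. Since $r_k-1/r_k=\Delta/k^2$, this set of wavenumbers has at most two points if $\Delta\ne0$. If $\Delta=0$, then $\lE(k)=\Om/\sqrt2$ for all $k$.
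\end{proof}

Finally, for $\bU_0\in\Hxy(\dive0)$, the choice $f(\lambda)=\rme^{-\rmi\lambda t}$ in \eqref{e.main} expresses the solution of Maxwell's equations with initial state $\bU_0$ as $\bU(t)=\bbF^*\rme^{-\rmi\lambda t}\,\bbF\bU_0$. By Proposition~\ref{p.explicit}, this is a superposition of the time-harmonic waves $\bbW_{k,\lambda,j}\,\rme^{-\rmi\lambda t}$, understood as a limit in $\Hxy$ of integrals over compact sets $Q$.

\end{document}
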